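\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\cu}{\mathrm{curl}\,}

\begin{document}

\title{\Large Black Hole Thermodynamics in Ho\v{r}ava-Lifshitz Gravity without Spherical Symmetry: a Sharp Penrose Inequality and a Helical Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stability of the Kehagias-Sfetsos (KS) black hole of modified Ho\v{r}ava-Lifshitz gravity is usually decided by its heat capacity, which compares it only with other KS black holes. In this paper it is compared with configurations of arbitrary shape. When the parity-odd term of the potential vanishes, the mass of a maximal slice with non-negative energy density is proved to obey $M\geq r_+/2+1/(4\omega r_+)$, where $4\pi r_+^2$ is the horizon area. Equality holds only for the KS black hole, which is therefore the unique state of maximum entropy, for both the logarithmic and the area entropy. The sharp inequality is obtained for every coupling $\lambda>1/3$, and it gives a mass gap exactly when $\lambda\geq1/2$. The condition on parity cannot be dropped. In the original action with a small non-zero Cotton coupling, a helical deformation lowers the mass of near-extremal black holes without changing the horizon. These black holes are thermodynamically unstable although their heat capacity is positive.
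\end{abstract}

\maketitle

\section{INTRODUCTION}

In the gravity theory of Ho\v{r}ava (2009) space and time scale differently at short distance, and the action contains higher spatial derivatives of the three-metric $g_{ij}$. Kehagias and Sfetsos (2009) studied the modification which has a Minkowski vacuum. Its Lagrangian is $N\sqrt g$ times
\begin{equation}\label{action}
\frac{2}{\kappa^2}\left(K_{ij}K^{ij}-\lambda K^2\right)+\mu^4R+\frac{\kappa^2\mu^2(1-4\lambda)}{32(1-3\lambda)}R^2-\frac{\kappa^2}{2w^4}\left|C_{ij}-\frac{\mu w^2}{2}R_{ij}\right|^2 .
\end{equation}
Here $N$ is the lapse, which may depend on position, $K_{ij}$ is the extrinsic curvature, and $C_{ij}=\epsilon_i{}^{kl}\nabla_kP_{lj}$ is the Cotton tensor, with $P_{ij}=R_{ij}-\frac14Rg_{ij}$. We take $\lambda>1/3$, set the speed of light and Newton's constant to one, and write
$$\alpha=\frac{\kappa^2}{8\mu^2},\qquad \beta=\frac{2}{\mu w^2},\qquad \omega=\frac{3\lambda-1}{\alpha},\qquad \nu=\sqrt{\frac{2}{3\lambda-1}} .$$
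In the presence of matter of energy density $\rho$, variation of $N$ gives
\begin{equation}\label{constraint}
\cL\equiv R+\frac{\alpha\nu^2}{24}R^2-\alpha\left|R_{ij}-\tfrac13Rg_{ij}\right|^2+2\alpha\beta R_{ij}C^{ij}-\gamma C_{ij}C^{ij}=K_{ij}K^{ij}-\lambda K^2+16\pi\rho ,
\end{equation}
with $\gamma=\alpha\beta^2$. We shall allow any $\gamma\geq0$. Then $\beta=0$ is the parity-invariant theory, and $\beta=\gamma=0$ is the case $w=\infty$ of (\ref{action}). Spherical solutions do not depend on $\beta$ or $\gamma$.

For $\lambda=1$ the static solution is the KS black hole,
\begin{equation}\label{KS}
N^2=f=1+\omega r^2-\sqrt{\omega^2r^4+4\omega Mr},\qquad M=\frac{r_+}{2}+\frac{1}{4\omega r_+},
\end{equation}
with three-metric $dr^2/f+r^2d\Omega^2$. Biswas and Chakraborty (2011) examined its thermodynamics for the two entropies
\begin{equation}\label{entropies}
S_I=\pi r_+^2+\frac{2\pi}{\omega}\ln r_+,\qquad S_{II}=\pi r_+^2 .
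\end{equation}
From the heat capacity they concluded that in both cases small black holes are stable and large ones unstable, with a phase transition in between. The entropy, phase structure and thermodynamic geometry of (\ref{KS}) have also been studied by Myung (2009; 2010), Janke et al. (2010), Cao et al. (2011) and Wei et al. (2012), and recently, with a modified temperature, by Saka et al. (2026). Kiritsis and Kofinas (2010) found the static spherical solutions and their thermodynamics for general couplings. All these stability analyses stay within the spherical family. They do not tell whether a distorted black hole can have more entropy, or less free energy, than the spherical one.

In general relativity this question is answered by the Riemannian Penrose inequality $M\geq r_+/2$ (Huisken and Ilmanen 2001; Bray 2001). For Ho\v{r}ava gravity, Garfinkle and Jacobson (2011) proved positivity of energy on maximal slices in the two-derivative limit. In Gauss-Bonnet and Lovelock gravity, Penrose-type inequalities have been proved in spherical symmetry (Maeda et al. 2011; Kunduri et al. 2024) and for graphs (Ge et al. 2014). We know of no sharp inequality without symmetry for the theory (\ref{action}).

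By a {\it configuration} we shall mean a smooth, connected, oriented, complete three-geometry with boundary, such that
\begin{itemize}
\item it has one asymptotically flat end, where $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-1-k})$ for $k\leq2$;
\item its boundary, the horizon, is a non-empty compact minimal surface, and it contains no other compact immersed minimal surface;
\item $\cL\geq0$.
\end{itemize}
By (\ref{constraint}), the last condition holds on every maximal slice ($K=0$) with $\rho\geq0$. We denote the ADM mass by $M$, and the area of any one component of the horizon by $4\pi r_+^2$. Let $\cM(r_+)$ be the mass of the static spherical black hole of radius $r_+$, given in (\ref{mass}) below. We put $r_e=\sqrt{(2\lambda-1)/2\omega}$ for $\lambda>1/2$, which is the extremal radius, and $r_e=0$ otherwise. Two results are proved in the present work.

\medskip
{\bf Result I.} {\it Let $\lambda>1/3$ and $\gamma\geq0$. Every configuration on which
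\begin{equation}\label{parity}
\beta R_{ij}C^{ij}\leq0
\end{equation}
satisfies $r_+>r_e$ and $M\geq\cM(r_+)$. Equality holds only for the exterior slice of the static spherical black hole. In particular, for $\lambda=1$,}
\begin{equation}\label{penrose}
M\geq\frac{r_+}{2}+\frac{1}{4\omega r_+},\qquad r_+>\frac{1}{\sqrt{2\omega}} .
\end{equation}

In the parity-invariant theory (\ref{parity}) is no restriction. For any $\beta$ it holds on conformally flat slices. It also holds on axisymmetric slices invariant under $\phi\to-\phi$, such as Brill waves and the usual slices of circular rotating space-times. Indeed every point of such a slice is fixed by a reflection, so the pseudoscalar $R_{ij}C^{ij}$ vanishes.

\medskip
{\bf Result II.} {\it Let $\lambda>1/2$, $\gamma=\alpha\beta^2$ and $M_e=\cM(r_e)$. There are positive numbers $\delta,\beta_0,c_0$, depending only on $\alpha$ and $\lambda$, with the following property. For $0<|\beta|<\beta_0$, the slice $g_0$ of the static black hole of mass $M_0\in(M_e,M_e+\delta]$ belongs to a smooth family of time-symmetric configurations $g_\varepsilon$, $|\varepsilon|<\varepsilon_0$. They coincide with $g_0$ near the horizon and have mass
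\begin{equation}\label{lower}
M=M_0-c\,\varepsilon^2,\qquad c\geq c_0 .
\end{equation}
The number $\varepsilon_0>0$ depends on $\beta$ but not on $M_0$.}
\medskip

Section II contains the proof of Result I and its consequences for the two entropies. Result II is proved and interpreted in section III. Section IV is the conclusion.

\section{Black Hole Thermodynamics without Symmetry: the Penrose Inequality}

\subsection{Calculations}

$\bullet$ {\it A convex form of the constraint.} Let $n$ be any unit vector, and let $\psi=R/2-R_{nn}$ be the sectional curvature of the plane normal to it. A symmetric trace-free tensor $X$ in three dimensions obeys $|X|^2\geq\frac32X_{nn}^2$. Hence (\ref{constraint}) and (\ref{parity}) give
\begin{equation}\label{L}
L(R,\psi)\equiv R+\frac{\alpha\nu^2}{24}R^2-\frac{3\alpha}{2}\left(\psi-\frac R6\right)^2\geq\cL\geq0 .
\end{equation}
So at each point either $R\geq0$ or $R\leq-24/(\alpha\nu^2)$. As $R$ is continuous and tends to zero at infinity, $R\geq0$ everywhere. Then (\ref{L}) yields
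$$\psi\leq\Psi(R)\equiv\frac R6+\sqrt{\frac{2R}{3\alpha}+\frac{\nu^2R^2}{36}} .$$
The function $\Psi$ is strictly increasing and strictly concave, with $\Psi(0)=0$ and $\Psi'>1/6$. Let $\Phi$ be its inverse, extended by $\Phi=0$ for $\psi\leq0$. Then $\Phi$ is non-negative, non-decreasing, Lipschitz and convex, and it is strictly convex for $\psi>0$. We have shown that
\begin{equation}\label{convex}
R\geq\Phi(\psi)\qquad\mbox{for every tangent plane at every point.}
\end{equation}

For $\psi\geq0$ the curve $R=\Phi(\psi)$ has the parametrization
\begin{equation}\label{param}
\psi=(1+z)D,\qquad \Phi=6zD,\qquad D=\frac{4z}{\alpha(1-\nu^2z^2)},\qquad 0\leq z<\frac1\nu ,
\end{equation}
as one checks by substitution in $L=0$. The ratio $\Phi/\psi=6z/(1+z)$ increases with $z$ and equals $2$ at $z=1/2$. This value of $z$ is in range exactly when $\lambda>1/2$, and there $1/\psi=\alpha(1-\nu^2/4)/3=r_e^2$. Thus for all $\lambda>1/3$ and $r>0$,
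\begin{equation}\label{re}
r^2\Phi(r^{-2})\leq2\quad\Longleftrightarrow\quad r\geq r_e .
\end{equation}

$\bullet$ {\it The spherical solutions.} Define
$$\Gamma(\psi)=D\left(\frac{1+\nu z}{1-\nu z}\right)^{1/\nu}\quad(\psi\geq0),\qquad \Gamma(\psi)=\psi\quad(\psi\leq0).$$
From (\ref{param}), $d\psi/dz=dD/dz+2D/(1-\nu^2z^2)$. It follows that $\Gamma'=\Gamma/D$ for $\psi>0$. So $\Gamma$ is an increasing $C^1$ bijection of the real line, with
\begin{equation}\label{Gamma}
\Gamma=\left(\psi-\frac\Phi6\right)\Gamma',\qquad \Gamma'(0)=1 .
\end{equation}
For the metric $dr^2/f+r^2d\Omega^2$ and radial $n$ we have $\psi=(1-f)/r^2$, $R=6\psi+2r\psi'$ and $\cL=L(R,\psi)$. By (\ref{Gamma}), the function
\begin{equation}\label{m}
m(r,f)=\frac{r^3}{2}\,\Gamma\!\left(\frac{1-f}{r^2}\right)\qquad\mbox{obeys}\qquad \frac{d}{dr}m(r,f(r))=\frac{r^2}{4}\Gamma'(\psi)\left[R-\Phi(\psi)\right].
\end{equation}
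The asymptotically flat vacuum metrics are therefore the level curves $m(r,f)=M$. Equivalently, they solve
\begin{equation}\label{ode}
f'=B(r,f)\equiv\frac{1-f}{r}-\frac r2\,\Phi\!\left(\frac{1-f}{r^2}\right).
\end{equation}
These are the slices of the static solutions of Kiritsis and Kofinas (2010), in another parametrization. Setting $f(r_+)=0$ we get
\begin{equation}\label{mass}
\cM(r_+)=\frac{r_+}{2(1+z)}\left(\frac{1+\nu z}{1-\nu z}\right)^{1/\nu},\qquad r_+^2=\frac{\alpha(1-\nu^2z^2)}{4z(1+z)} .
\end{equation}
For $\lambda=1$ one finds $\Phi=3\psi^2/(\omega+\psi)$ and $\Gamma=\psi+\psi^2/2\omega$ for $\psi\geq0$, which gives (\ref{KS}). We also note that
\begin{equation}\label{partial}
\frac{\partial m}{\partial f}<0,\qquad \frac{\partial m}{\partial r}=\frac{r^2}{2}\Gamma'\left(\psi-\frac\Phi2\right)>0\quad\mbox{for }r>r_e,\ 0\leq f<1 .
\end{equation}
In particular $\cM$ is strictly increasing for $r_+>r_e$.

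$\bullet$ {\it The flow.} We now leave spherical symmetry and use the inverse mean curvature flow of Geroch (1973) and Jang and Wald (1977). For a closed surface of area $4\pi r^2$, let $n$ be the outward normal, $A$ the second fundamental form, $H$ its trace and $\sigma$ its trace-free part. We write $\chi$ for the Euler characteristic, $\bar\nabla$ for the tangential derivative and $\langle\cdot\rangle$ for the average, and we put $W=\frac{1}{16\pi}\oint H^2$. The Gauss equation $\psi=\cK-H^2/4+|\sigma|^2/2$, where $\cK$ is the Gauss curvature, integrates to
\begin{equation}\label{GB}
r^2\langle\psi\rangle=\frac\chi2-W+\frac{r^2}{2}\langle|\sigma|^2\rangle .
\end{equation}
Since $R\geq0$, the following results of Huisken and Ilmanen (2001) apply.

(a) Each component $\Sigma_0$ of the horizon is a sphere, and outward deformations do not decrease its area.

(b) There is a weak flow $\Sigma_t=\partial\{u<t\}$ from $\Sigma_0$ to infinity, with $u$ proper and locally Lipschitz. The surfaces are connected and their area grows as $e^t$. For almost every $t$, equation (\ref{GB}) holds and $H=|\nabla u|>0$ almost everywhere on $\Sigma_t$. For $t_1<t_2$,
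\begin{equation}\label{growth}
\oint_{\Sigma_{t_2}}H^2-\oint_{\Sigma_{t_1}}H^2\leq-\int_{t_1}^{t_2}dt\oint_{\Sigma_t}\left(2\frac{|\bar\nabla H|^2}{H^2}+2|A|^2+2R_{nn}-H^2\right).
\end{equation}

(c) If the horizon has other components, the flow is restarted at finitely many positive times so as to jump over them, and (b) holds between these times. At a restart $r$ does not decrease and $W$ does not increase.

(d) The Hawking mass $m_H=r(1-W)/2$ satisfies $\lim_{t\to\infty}m_H\leq M$.

(e) If $\bar\nabla H=0$ for almost every $t$, there are no jumps, and the $\Sigma_t$ foliate the whole exterior smoothly, with $H=H(t)>0$ for $t>0$. This is the first part of their rigidity argument.

$\bullet$ {\it The size of the horizon.} We argue as in the area-charge inequality of Gibbons (1999). By (a), the second variation of the area of $\Sigma_0$ at unit normal speed is non-negative, so $\langle|\sigma|^2+R/2-\psi\rangle\leq0$. Equation (\ref{GB}) with $\chi=2$ and $W=0$ then gives $r_+^2\langle R\rangle\leq2$ and $\langle\psi\rangle\geq r_+^{-2}$. By (\ref{convex}) and Jensen's inequality,
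$$r_+^2\Phi(r_+^{-2})\leq r_+^2\Phi(\langle\psi\rangle)\leq r_+^2\langle R\rangle\leq2 .$$
Hence $r_+\geq r_e$ by (\ref{re}), and $r\geq r_e$ along the whole flow.

$\bullet$ {\it Monotonicity.} In (\ref{growth}) we substitute $2|A|^2=2|\sigma|^2+H^2$, $2R_{nn}=R-2\psi$, $dt=2dr/r$ and (\ref{GB}). The result is
\begin{equation}\label{W1}
W(r_2)-W(r_1)\leq\int_{r_1}^{r_2}\left[\frac\chi2-W-\frac{r^2}{2}\left\langle R+|\sigma|^2+2\frac{|\bar\nabla H|^2}{H^2}\right\rangle\right]\frac{dr}{r} .
\end{equation}
We claim that, whatever the topology of $\Sigma_t$,
\begin{equation}\label{key}
1-\frac\chi2+\frac{r^2}{2}\langle R\rangle\geq\frac{r^2}{2}\,\Phi\!\left(\frac{1-W}{r^2}\right).
\end{equation}
If $\chi=2$, then $\langle\psi\rangle\geq(1-W)/r^2$ by (\ref{GB}), and the claim follows from (\ref{convex}) and Jensen's inequality. Otherwise $\chi\leq0$, because $\Sigma_t$ is connected, and the left side is at least $1$. The right side is at most $\frac12r^2\Phi(r^{-2})$, which is at most $1$ because $r\geq r_e$. This proves (\ref{key}). Therefore
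\begin{equation}\label{W2}
W(r_2)-W(r_1)\leq\int_{r_1}^{r_2}B(r,W)\,dr-\int_{r_1}^{r_2}\frac r2\left\langle|\sigma|^2+2\frac{|\bar\nabla H|^2}{H^2}\right\rangle dr ,
\end{equation}
with the same function $B$ as in (\ref{ode}).

Let $f$ solve (\ref{ode}) with $f(r_1)=W(r_1)$, and put $y=W-f$. The function $y$ is locally bounded and $B$ is Lipschitz in its second argument. So on a compact interval $y(b)-y(a)\leq C\int_a^b|y|\,dr$ for all $a<b$. Suppose $y(b)>0$, and let $a=\sup\{s\in[r_1,b]:y(s)\leq0\}$. Then $a<b$ and $0<y(s)\leq C\int_a^sy\,dr$ on $(a,b]$, which contradicts Gronwall's lemma. Thus
\begin{equation}\label{comparison}
W(r)\leq f(r)\qquad\mbox{for }r\geq r_1
\end{equation}
up to the next restart. Since $m(r,f(r))$ is constant and $\partial m/\partial f<0$, the quasi-local mass $m(r,W)$ is non-decreasing between restarts. Its initial value is $\cM(r_+)>0$, so $W<1$. By (c) and (\ref{partial}) it does not decrease at a restart either. For $\lambda=1$ this monotone quantity is
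$$m=m_H+\frac{m_H^2}{\omega r^3} .$$

By (d), $m_H$ stays bounded, and so the argument $2m_H/r^3$ of $\Gamma$ tends to zero. As $\Gamma'(0)=1$, we have $m/m_H\to1$. Hence
$$\cM(r_+)\leq\lim_{t\to\infty}m=\lim_{t\to\infty}m_H\leq M .$$

$\bullet$ {\it The limiting cases.} Suppose $r_+=r_e>0$. The solution of (\ref{ode}) with $f(r_e)=0$ has $f'(r_e)=0$, so (\ref{comparison}) gives $W=O(t^2)$ for small $t$. By H\"older's inequality,
$$\oint_{\Sigma_t}\frac1H\geq(4\pi r^2)^{3/2}\left(\oint_{\Sigma_t}H^2\right)^{-1/2}\geq\frac{\rm const}{t} .$$
By the co-area formula the integral of the left side over $0<t<t_1$ is at most the volume of $\{u<t_1\}$, which is finite. This is a contradiction, so $r_+>r_e$.

Suppose finally that $M=\cM(r_+)$. Then $m(r,W)$ is constant, so $W$ solves (\ref{ode}) and the last integral in (\ref{W2}) vanishes. By (e) the flow is a smooth foliation with $H=H(t)$ and $\sigma=0$. The metric is then $dr^2/W+r^2\bar g$, where $\bar g$ is a fixed metric of area $4\pi$ on the sphere. Equality must also hold in (\ref{key}). Since $\Phi$ is strictly convex at $\langle\psi\rangle>0$, the function $\psi$ is constant on each leaf. By the Gauss equation $\bar g$ is round, so the metric is the spherical solution. This completes the proof of Result I.

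\subsection{Physical Interpretations}

In this subsection all configurations satisfy (\ref{parity}).

First, the extremal black hole sets a lower bound for the mass of every black hole, however distorted and whatever matter surrounds it. For $\lambda>1/2$, Result I and (\ref{mass}) at $z=1/2$ give
$$M>M_e=\frac{r_e}{3}\left(\frac{2+\nu}{2-\nu}\right)^{1/\nu},$$
which is $1/\sqrt{2\omega}$ for $\lambda=1$. For $\lambda\leq1/2$ we let $z\to1/\nu$ in (\ref{mass}). The limit is $\sqrt{4\alpha/27}$ for $\lambda=1/2$ and zero for $\lambda<1/2$. The static family approaches these values, so there is a mass gap exactly when $\lambda\geq1/2$.

Next let the horizon be connected, and let the entropy be any strictly increasing function $S(r_+)$, such as $S_I$ or $S_{II}$. As $\cM$ is increasing for $r_+>r_e$, the static black hole is the unique configuration of greatest entropy at given mass. For $\lambda=1$,
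$$S(r_+)\leq S\!\left(M+\sqrt{M^2-\frac{1}{2\omega}}\right).$$
This holds on both sides of the point where the heat capacity diverges. In the microcanonical ensemble there is thus no transition to a non-spherical black hole at any mass.

For the canonical ensemble take $\lambda=1$ and consider the free energy $\cF=M-TS$ of a configuration in a bath at temperature $T$. By (\ref{penrose}),
$$\cF\geq F_T(r_+)\equiv\cM(r_+)-TS(r_+),$$
with equality only on the KS family. The temperatures $\cM'/S'$ belonging to (\ref{entropies}) are
$$T_I=\frac{2\omega r_+^2-1}{8\pi r_+(1+\omega r_+^2)},\qquad T_{II}=\frac{2\omega r_+^2-1}{8\pi\omega r_+^3}.$$
Each rises from zero to a single maximum $T_M$ and then falls to zero. The maxima lie at $\omega r_+^2=(5+\sqrt{33})/4$ and $3/2$ respectively (Biswas and Chakraborty 2011). So for $0<T<T_M$ the function $F_T$ has a minimum at a radius $r_s$ and a maximum at a radius $r_l>r_s$, beyond which it decreases without bound.

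It follows that the small KS black hole is the unique minimum of $\cF$ among all configurations with $r_+\leq r_l$. Further, any path of configurations along which $r_+$ goes continuously from $r_s$ to beyond $r_l$ must reach $\cF\geq F_T(r_l)$, and the KS family attains this bound. The barrier protecting the small black hole on such paths is therefore exactly $F_T(r_l)-F_T(r_s)$, and no distortion lowers it. The barrier vanishes at $T=T_M$. The divergence of the heat capacity (Davies 1977) marks this end of metastability, rather than an exchange of dominance between two phases as in the transition of Hawking and Page (1983).

\section{Black Hole Thermodynamics with the Parity-Odd Term: the Helical Instability}

We now take $\gamma=\alpha\beta^2$, as in (\ref{action}), and $\lambda>1/2$. Reversing the orientation if necessary, we may assume $\beta>0$. The potential depends only on $Z_{ij}=R_{ij}-\beta C_{ij}$. For a circularly polarized wave of wave number $1/\beta$ and suitable handedness, the leading terms of $Z_{ij}$ cancel. We place such a wave in the throat of the black hole. The expansion is of the high-frequency type introduced by Isaacson (1968), but the constraint will be satisfied pointwise, with no averaging.

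\subsection{Calculations}

$\bullet$ {\it The envelope.} On the background of mass $M_0$ let $l$ be the proper radial distance, $dl=dr/\sqrt f$. A subscript $l$ denotes a derivative, and $H=2r_l/r$. By (\ref{param}), the partial derivatives of $L$ on the background satisfy
\begin{equation}\label{U}
L_R=\frac{1+2z+\nu^2z^2}{1-\nu^2z^2}>0,\qquad U\equiv L_R+\frac12L_\psi=\frac{1-4z+\nu^2z^2}{1-\nu^2z^2} .
\end{equation}
Put $\hat N=\Gamma'/L_R>0$. For a smooth real function $V(r)$ of compact support outside the horizon, define
\begin{equation}\label{Q}
q=\frac{\alpha V_l^2+UV^2}{r^2},\qquad Q[V]=\int\hat Nr^2q\,dr=\int\hat N\left(\alpha fV'^2+UV^2\right)dr .
\end{equation}
We first show that $Q$ takes negative values when $M_0=M_e$. At $r=r_e$ we have $z=1/2$ and $U=-1$. Differentiating $f'=r(\psi-\Phi/2)$, and using $r\psi'=-3D$ and $\Phi'=-L_\psi/L_R$, we get
$$f(r_e)=f'(r_e)=0,\qquad f''(r_e)=-\frac{3DU}{L_R}=\frac{24}{\alpha(8+\nu^2)} .$$
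Choose $V=e^{-\tau/2}\xi(\tau)$, where $r-r_e=se^\tau$ and $\xi$ is smooth with compact support. Then
$$\lim_{s\to0}\frac{Q[V]}{s\,\hat N(r_e)}=\frac{12}{8+\nu^2}\int\xi'^2d\tau-\left(1-\frac{3}{8+\nu^2}\right)\int\xi^2d\tau .$$
This is negative when $\xi$ is sufficiently spread out. We fix such a $\xi$ and a small $s$. Then $Q[V]<0$, and $V$ is supported in the interior of a compact interval $I\subset(r_e,\infty)$ on which $U<0$.

We also fix a small smooth function $\eta\geq0$, supported in $I$ and positive on the support of $V$. By continuity in $M_0$ there are $\delta,c_0>0$ such that, for all $M_0\in[M_e,M_e+\delta]$, the interval $I$ lies outside the horizon, $U<0$ on $I$, and
\begin{equation}\label{c}
c\equiv-\frac14\int\hat Nr^2(q+\eta)\,dr\geq c_0 .
\end{equation}
All estimates below are uniform on $I\times S^2$ and in this range of $M_0$.

$\bullet$ {\it The deformed metric.} Let $\Omega$ be the metric of the unit sphere and $Y=3\cos^2\theta-1$. Let $E$ be the trace-free Hessian of $Y$, normalized so that $\langle|E|^2\rangle=1$. In an oriented orthonormal frame $(n,e_1,e_2)$, define $(Jv)_a=\epsilon_{ab}v_b$ on tangential vectors and $(JX)_{ab}=\epsilon_{ac}X_{cb}$ on symmetric trace-free tangential tensors. Then $J^2=-1$ and $\dv JX=J\,\dv X$. We take
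\begin{equation}\label{metric}
g_\varepsilon=\left(1+\varepsilon\,p(r)Y\right)\frac{dr^2}{f_\varepsilon}+r^2\,\Omega\exp\left(\varepsilon h+\varepsilon^2k\right),\qquad h=a(r)E+b(r)JE ,
\end{equation}
where $k$ is symmetric and trace-free. The quantities $a,b,p,k$ will vanish outside the support of $V$. The function $f_\varepsilon$ is defined by
\begin{equation}\label{feps}
m(r,f_\varepsilon)=M_0+\frac{\varepsilon^2}{4}\int_{r_+}^r\hat Nr^2(q+\eta)\,dr .
\end{equation}
So $g_\varepsilon=g_0$ near the horizon, and the mass is given by (\ref{lower}). For small $\varepsilon$ all the spheres $r>r_+$ have positive mean curvature, so by the maximum principle there is no other compact minimal surface. It remains to choose $a,b,p,k$ so that $\cL\geq0$. Then $K_{ij}=0$ and $\rho=\cL/16\pi$, with the matter at rest, solve the Hamiltonian and momentum constraints.

By (\ref{m}), the spherical change (\ref{feps}) alone gives $\cL=\varepsilon^2(q+\eta)(1+O(\varepsilon^2))$. Outside the support of $V$ this is non-negative, since $q=0$ there. On the support of $V$ we write
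\begin{equation}\label{expand}
\cL(g_\varepsilon)=\varepsilon\,\cL_1[h,p]+\varepsilon^2\left(q+\eta+\cL_1[k,0]+\cL_2[h,p]\right)+O(\varepsilon^3),
\end{equation}
where $\cL_1$ is linear and $\cL_2$ is quadratic. The constant in the remainder may depend on $\beta$.

Let a hat denote the trace-free tangential part of a tensor. Splitting $Z_{ij}$ along the spheres gives the exact formula
\begin{equation}\label{split}
\cL=L\left(R,\psi+\beta C_{nn}\right)-\alpha\left(|\hat Z|^2+2Z_{na}Z_{na}\right).
\end{equation}
For the metric $dl^2+r^2\Omega\exp(\varepsilon h)$ the area element, and hence $H$, is that of the background. Let $\delta\cK$ be the change of the Gauss curvature. The Gauss, Codazzi and Riccati equations give, again exactly,
\begin{equation}\label{GCR}
R=R_0+2\,\delta\cK-|\sigma|^2,\qquad \psi=\psi_0+\delta\cK+\tfrac12|\sigma|^2,\qquad P_{na}=\bar\nabla_b\sigma_{ab},\qquad \hat P=-\nabla_n\sigma-H\sigma ,
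\end{equation}
where $R_0$ and $\psi_0$ are background values. The definition of the Cotton tensor gives
\begin{equation}\label{cotton}
\begin{split}
C_{nn}&=\epsilon_{ab}\bar\nabla_aP_{nb}+(J\sigma)_{ab}\hat P_{ab},\\
C_{an}&=-\epsilon_{ac}\left(\nabla_nP_{nc}-\bar\nabla_cP_{nn}+2A_{cd}P_{nd}\right),\\
C_{ab}&=-\epsilon_{ac}\left(\nabla_nP_{cb}+A_{cd}P_{db}-A_{cb}P_{nn}-\bar\nabla_cP_{nb}\right).
\end{split}
\end{equation}

$\bullet$ {\it First order.} To first order, $\sigma=\varepsilon h_l/2$ and $2\,\delta\cK=\varepsilon r^{-2}\dv\dv h$, where div and curl refer to the unit sphere. Hence, for any trace-free $h$,
\begin{equation}\label{L1}
\cL_1[h,0]=\frac{U}{r^2}\,\dv\dv h+\frac{\beta L_\psi}{2r^2}\,\cu\dv h_l .
\end{equation}
The trace-free Hessian of a spherical harmonic $Y_\ell$ has divergence $-\frac12(\ell-1)(\ell+2)\,dY_\ell$. So $\dv\dv E$ and $\cu\dv JE$ are non-zero multiples of $Y$, while $\cu\dv E=\dv\dv JE=0$.

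The function $p$ changes $H$ by $-\varepsilon HpY/2$. It does not contribute to $C_{nn}$ at first order, by reflection symmetry. Its derivative enters only through the term $-2\nabla_nH$ in $R$. Altogether
$$\cL_1[h,p]=\left(c_1a+\beta c_2b_l+c_3p_l+c_4p\right)Y ,$$
where the $c_i(r)$ are smooth and independent of $\beta$. Here $c_1$ is a non-zero multiple of $U/r^2$ and $c_3=HL_R$, so neither vanishes on $I$.

We start from the helical wave
\begin{equation}\label{wave}
h=-\frac{2\beta V}{r}\,J\,e^{Jl/\beta}E .
\end{equation}
For it, $c_1a+\beta c_2b_l=\beta\,{\rm Re}[(s_0+\beta s_1)e^{il/\beta}]$, where $s_0$ and $s_1$ are smooth, independent of $\beta$ and zero outside the support of $V$. Choose
$$p=\beta^2\,{\rm Re}\left[(p_0+\beta p_1)e^{il/\beta}\right],\qquad p_0=\frac{is_0}{c_3},\qquad p_1=\frac{i}{c_3}\left(s_1+c_3\partial_lp_0+c_4p_0\right).$$
What is left of the coefficient of $Y$ in $\cL_1$ is $\beta^3\,{\rm Re}[(c_3\partial_lp_1+c_4p_1)e^{il/\beta}]$. We divide this by $c_1$ and subtract it from $a$. Now $\cL_1[h,p]=0$ exactly.

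$\bullet$ {\it Second order.} We compute $\cL_2$ up to terms of order $\beta$. We have $h=O(\beta)$ and $p=O(\beta^2)$, and the correction to $a$ is $O(\beta^3)$. Each $l$-derivative costs a factor $1/\beta$, while angular derivatives cost nothing. The Ricci tensor contains two derivatives in all, with at most one $l$-derivative on $p$. The Cotton tensor contains three, with at most two $l$-derivatives on $p$. Therefore $p$ and the correction to $a$ change the coefficients of $\varepsilon$ and $\varepsilon^2$ in $Z_{ij}$ only by $O(\beta)$. These coefficients will be found to be bounded, so it is enough to use (\ref{GCR}) and (\ref{cotton}) with the wave (\ref{wave}).

Denote the coefficients of $\varepsilon$ and $\varepsilon^2$ by superscripts $(1)$ and $(2)$. From (\ref{GCR}),
\begin{equation}\label{first}
\sigma^{(1)}=e^{Jl/\beta}\left[\frac Vr-\beta J\left(\frac Vr\right)_l\right]E,\qquad r\hat P^{(1)}=e^{Jl/\beta}\left[-\frac{JV}{\beta}+X\right]E ,
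\end{equation}
where $X$ is a combination of $1$ and $J$ such that $X$ and $X_l$ stay bounded as $\beta\to0$. The quantities $\sigma^{(1)}$, $P^{(1)}_{na}$, $P^{(1)}_{nn}$ and their angular derivatives are bounded. So (\ref{cotton}) gives
$$\hat Z^{(1)}=\frac1r\left(1+\beta J\partial_l\right)\left(r\hat P^{(1)}\right)+O(\beta),\qquad Z^{(1)}_{na}=\left(1+\beta J\partial_l\right)P^{(1)}_{na}+O(\beta).$$
The identity $(1+\beta J\partial_l)\,e^{Jl/\beta}=e^{Jl/\beta}\,\beta J\partial_l$ and (\ref{first}) reduce these to
\begin{equation}\label{Z1}
\hat Z^{(1)}=\frac{V_l}{r}\,e^{Jl/\beta}E+O(\beta),\qquad Z^{(1)}_{na}=O(\beta).
\end{equation}

The first-order changes of $R$ and $\psi+\beta C_{nn}$ are $O(\beta)$. For the second-order changes put $\zeta=V^2|E|^2/r^2$. By (\ref{first}), $|\sigma^{(1)}|^2=\zeta+O(\beta)$ and $\beta\hat P^{(1)}=-J\sigma^{(1)}+O(\beta)$. Hence (\ref{GCR}) and (\ref{cotton}) give
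\begin{equation}\label{second}
R^{(2)}=-\zeta+O(\beta),\qquad \psi^{(2)}=\frac\zeta2+O(\beta),\qquad \beta C^{(2)}_{nn}=-\zeta+O(\beta).
\end{equation}
Inserting (\ref{Z1}) and (\ref{second}) in (\ref{split}), we obtain
$$\cL_2[h,p]=-\left(L_R+\frac12L_\psi\right)\zeta-\frac{\alpha V_l^2}{r^2}|E|^2+O(\beta)=-q\,|E|^2+O(\beta).$$

The angular dependence is removed with $k$. Since $|E|^2=\frac{15}{8}\sin^4\theta$, the function $|E|^2-1$ contains only the harmonics $\ell=2,4$. So there is a trace-free Hessian $k_0$ with $\dv\dv k_0=|E|^2-1$ and $\cu\dv k_0=0$. We take $k=(r^2q/U)\,k_0$. Then $\cL_1[k,0]=q(|E|^2-1)$ by (\ref{L1}), and (\ref{expand}) becomes
$$\cL(g_\varepsilon)=\varepsilon^2\left(\eta+O(\beta)\right)+O(\varepsilon^3).$$
On the support of $V$ the function $\eta$ has a positive minimum. We choose $\beta_0$ so that the $O(\beta)$ term is less than half this minimum for $\beta<\beta_0$. For each such $\beta$ we then choose $\varepsilon_0$ so that $\cL\geq0$ for $|\varepsilon|<\varepsilon_0$. This completes the proof of Result II.

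\subsection{Physical Interpretations}

The metrics $g_\varepsilon$ agree with the static black hole near the horizon. They have the same $S_I$, the same $S_{II}$, and the same value of any other entropy determined by the geometry there. By (\ref{lower}), at every temperature
$$\cF(g_\varepsilon)=\cF(g_0)-c\,\varepsilon^2 .$$
The static black hole is therefore not even a local minimum of the free energy. For $\lambda=1$ the near-extremal black holes have positive heat capacity for both entropies. So for the action (\ref{action}) with small non-zero $\beta$, the coldest part of the branch usually called stable is unstable. Moreover, fixing $\varepsilon$ and letting $M_0\to M_e$ gives black holes lighter than the extremal one.

The origin of the effect can be read from (\ref{second}). The shear of a wave raises the sectional curvature $\psi$ by $\zeta/2$, and this is the sign used in (\ref{GB}) and (\ref{key}). For the resonant handedness the Cotton term turns the shift into $-\zeta/2$. Apart from its gradient term, the wave then contributes to the mass with the weight $U$, which is negative at high curvature. For $\lambda=1$, equation (\ref{U}) shows that $U<0$ where $\psi>(\sqrt3-1)\omega$.

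Near extremality this region is long enough to overcome the gradient energy of the envelope. The inequality $3/(8+\nu^2)<1$ used above has the form of a violation of the bound of Breitenlohner and Freedman (1982) in the $AdS_2$ throat. A related mechanism, driven by a Chern-Simons term for a gauge field, was found by Nakamura et al. (2010) for charged black branes. Note also that the limit $\beta\to0$ is singular. The wavelength $2\pi\beta$ of the deformation shrinks to zero, and at $\beta=0$ Result I holds for all configurations.

\section{Conclusion}

The static black hole of modified Ho\v{r}ava-Lifshitz gravity has been compared with non-spherical configurations, at finite values of the higher-curvature coupling. Under condition (\ref{parity}), which is automatic in the parity-invariant theory, it is the unique configuration of least mass for its horizon area, for every $\lambda>1/3$. The local stability indicated by the heat capacity then becomes a global statement, with an exact free energy barrier for both entropies. In the original action with a small Cotton coupling, the same criterion gives the wrong answer near extremality.

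As in the works cited in section I, horizon and entropy refer to probes with relativistic dispersion. For a disconnected horizon Result I bounds each component, not the total area. Result II concerns initial data which contain a small non-negative matter density, and it does not give the time evolution or end state of the instability. The optimal values of $\delta$ and $\beta_0$ have not been determined. It also remains open whether large black holes obey (\ref{penrose}) when (\ref{parity}) fails.
\\\\

{\bf References :}\\\\
Biswas, R., Chakraborty, S. : {\it arXiv:} {\bf 1104.3719} (2011).\\
Bray, H. L. : {\it J. Diff. Geom.} {\bf 59}, 177 (2001).\\
Breitenlohner, P., Freedman, D. Z. : {\it Annals Phys.} {\bf 144}, 249 (1982).\\
Cao, Q.-J., Chen, Y.-X., Shao, K.-N. : {\it Phys. Rev. D} {\bf 83}, 064015 (2011).\\
Davies, P. C. W. : {\it Proc. Roy. Soc. Lond. A} {\bf 353}, 499 (1977).\\
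Garfinkle, D., Jacobson, T. : {\it Phys. Rev. Lett.} {\bf 107}, 191102 (2011), arXiv:1108.1835.\\
Ge, Y., Wang, G., Wu, J. : {\it Adv. Math.} {\bf 266}, 84 (2014).\\
Geroch, R. : {\it Ann. N.Y. Acad. Sci.} {\bf 224}, 108 (1973).\\
Gibbons, G. W. : {\it Class. Quant. Grav.} {\bf 16}, 1677 (1999).\\
Hawking, S. W., Page, D. N. : {\it Commun. Math. Phys.} {\bf 87}, 577 (1983).\\
Ho\v{r}ava, P. : {\it Phys. Rev. D} {\bf 79}, 084008 (2009).\\
Huisken, G., Ilmanen, T. : {\it J. Diff. Geom.} {\bf 59}, 353 (2001).\\
Isaacson, R. A. : {\it Phys. Rev.} {\bf 166}, 1263 and 1272 (1968).\\
Jang, P. S., Wald, R. M. : {\it J. Math. Phys.} {\bf 18}, 41 (1977).\\
Janke, W., Johnston, D. A., Kenna, R. : {\it arXiv:} {\bf 1005.3392} (2010).\\
Kehagias, A., Sfetsos, K. : {\it Phys. Lett. B} {\bf 678}, 123 (2009).\\
Kiritsis, E., Kofinas, G. : {\it JHEP} {\bf 1001}, 122 (2010), arXiv:0910.5487.\\
Kunduri, H. K., Margalef-Bentabol, J., Muth, S. : {\it arXiv:} {\bf 2409.07639} (2024).\\
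Maeda, H., Willison, S., Ray, S. : {\it arXiv:} {\bf 1103.4184} (2011).\\
Myung, Y. S. : {\it Phys. Lett. B} {\bf 678}, 127 (2009).\\
Myung, Y. S. : {\it Phys. Lett. B} {\bf 684}, 158 (2010).\\
Nakamura, S., Ooguri, H., Park, C.-S. : {\it Phys. Rev. D} {\bf 81}, 044018 (2010).\\
Saka, E. U., L\"utf\"uo\u{g}lu, B. C., Shermatov, A., Nuraliev, F., Jumaniyozov, S. : {\it arXiv:} {\bf 2612.43820} (2026).\\
Wei, S.-W., Liu, Y.-X., Wang, Y.-Q., Guo, H. : {\it EPL} {\bf 99}, 20004 (2012), arXiv:1002.1550.

\end{document}
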